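\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\vis}{\operatorname{vis}}

\begin{document}

\title{Tight Bounds for the Shatter Function of Visibility Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a set $S$ of $n$ points in a simple polygon $P$ has at most $n^3+5n^2$ subsets of the form $\vis(v)\cap S$ with $v\in P$, however many vertices $P$ has, and that $(1-o(1))n^3$ such subsets can occur. The recent theorem of Aiger and Har-Peled, by which visibility regions have VC-dimension six, gives the bound $O(n^6)$. For galleries with a fixed number $h$ of holes the maximum is $(1+h/2+o(1))n^3$, and for all $n$ and $h$ it is of order $\min\{2^n,(h+1)n^3+h^2n^2\}$. We also show that the largest VC-dimension of a gallery with $h$ holes is $2\log_2h+2\log_2\log_2h+O(1)$.
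\end{abstract}

\section{Introduction}

Sampling arguments for art gallery problems depend on the fact that visibility regions cut only few subsets out of a finite point set. In this paper we determine how few.

A {\em gallery with $h$ holes} is a compact set $P$ in the plane whose complement has $h$ bounded components. A point $v$ {\em sees} a point $p$ if $\overline{vp}\subseteq P$, and $\vis(v)$ is the set of points that $v$ sees. Following Gilbers and Klein~\cite{gk}, we call a subset of a finite set $S\subset P$ {\em discernible} if it equals
\[
T(v):=\vis(v)\cap S
\]
for some view point $v\in P$. The {\em shatter function} $\pi_h(n)$ is the largest number of discernible subsets of $n$ points in a gallery with at most $h$ holes. The {\em VC-dimension} $d_h$ is the largest $n$ with $\pi_h(n)=2^n$.

Gilbers and Klein proved $d_0\le14$, and Aiger and Har-Peled~\cite{ah} have recently shown that $d_0=6$. This tells us where $\pi_0(n)$ first drops below $2^n$. For larger $n$ it yields $\pi_0(n)=O(n^6)$, by the Sauer--Shelah lemma; see~\cite{m-book}. We show that the true exponent is three, and we find the leading coefficient.

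\begin{theorem}\label{upper-theo}
For all $n\ge1$ and $h\ge0$,
\[
\pi_h(n)\le\Bigl(1+\frac h2\Bigr)n^3+5(h+1)^2n^2 .
\]
\end{theorem}

\begin{theorem}\label{tight-theo}
{\rm (i)} For each fixed $h\ge0$ we have $\pi_h(n)=(1+h/2+o(1))\,n^3$.\\
{\rm (ii)} For all $n\ge1$ and $h\ge0$ we have, with absolute constants,
\[
\pi_h(n)=\Theta\bigl(\min\{2^n,\ (h+1)n^3+h^2n^2\}\bigr).
\]
\end{theorem}

\begin{theorem}\label{vc-theo}
For $h\ge2$ we have $d_h=2\log_2h+2\log_2\log_2h+O(1)$.
\end{theorem}

All lower bounds are attained by polygons, and by simple polygons if $h=0$.

Several applications depend on the exponent of the shatter function. For example, a shatter function in $O(n^k)$, where $k>1$, implies discrepancy $O(n^{1/2-1/(2k)})$; see Matou\v sek~\cite{m-disc}. So any $n$ points in a simple polygon can be colored red and blue such that, for every view point, the numbers of visible red and blue points differ by $O(n^{1/3})$. The VC-dimension alone gives $O(n^{5/12})$.

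\section{Related Work}

Kalai and Matou\v sek~\cite{km} proved that $d_0$ is finite and that $d_h$ grows without bound. Valtr~\cite{v} obtained $6\le d_0\le23$ and an upper bound on $d_h$ of the form $2\log_2h+O(\log\log h)$. Thus the leading term of the upper bound in Theorem~\ref{vc-theo} is his. We add the correct second term and a matching construction.

Gilbers and Klein~\cite{gk} reached the bound 14 by showing that visibility regions act like wedges on suitable families of view points; see also~\cite{g}. Gibson, Krohn and Wang~\cite{gkw} found the exact value 6 for visibility on the boundary of a simple polygon, and Langetepe and Lehmann~\cite{ll} the value 5 for $L_1$-visibility. Aiger and Har-Peled~\cite{ah} extended the wedge method, reduced seven points to 74 cases, and refuted these by SAT certificates. We do not use their result. For $n=11$, Theorem~\ref{upper-theo} gives $\pi_0(11)\le1936<2^{11}$. This proves $d_0\le10$ without a computer, but it does not recover the value 6.

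A cubic bound is known when $S$ is the set of {\em all vertices} of a simple polygon. Bose, Lubiw and Munro~\cite{blm} and Guibas, Motwani and Raghavan~\cite{gmr} showed that the arrangement of the visibility regions then has $\Theta(n^3)$ cells in the worst case. From this work we take windows and pockets, the fact that a segment crosses at most two windows of one point, and the idea of classifying the crossings of windows. In our setting the number of cells is not bounded by any function of $n$, so cells with equal subsets have to be identified. We are not aware of an earlier bound below $O(n^6)$ for this setting.

Our first lower bound uses the circular sequences of Goodman and Pollack~\cite{gp}. The use of necklaces in the last one is borrowed from single-track Gray codes; see Etzion and Paterson~\cite{ep}.

\section{Proof Technique}\label{technique-sec}

In Sections~\ref{technique-sec} to~\ref{inner-sec} we prove Theorem~\ref{upper-theo}. We fix a gallery $P$ and a set $S$ of $n$ points in it, and we write $N=n(n-1)$.

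We first pass to a polygon in general position, much as in~\cite{gk}. Choose one view point for each discernible set. On each blocked segment from a chosen view point to $S$, mark a point outside $P$. Regard the plane as part of the sphere and mark $\infty$, too. In each component of the complement of $P$, enclose the marked points in the interior of a closed polygonal disk. Removing the interiors of these disks from the sphere leaves a polygon with $h$ holes that contains the gallery in its interior. We call this polygon $P$ from now on. The chosen view points see the same subsets as before, and this remains true under small perturbations.

A line through a reflex vertex is a {\em tangent} if both incident edges lie on one side of it. We may assume the following.
\begin{itemize}
\item[(G1)] Among the points of $S$ and the vertices of $P$, no three are collinear and no two lie on a vertical line. Consider the lines spanned by these points and the vertical lines through them. Any other point lies on at most two of these lines.
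\item[(G2)] For each reflex vertex $z$, at most one of the lines $zp$, $p\in S$, is a tangent at $z$.
\end{itemize}
Property (G1) holds for algebraically independent coordinates. To obtain (G2), round off each reflex vertex $z$ by a very short chain whose turning angles are much smaller than the angles between the lines $zp$, and then perturb again.

For $p\in S$, the region $\vis(p)$ is a star-shaped simple polygon. Its boundary relative to $P$ consists of disjoint segments, the {\em windows} of their {\em source} $p$. Each window lies on a ray from $p$, and we direct it away from $p$. It starts at a reflex vertex, its {\em base}, where the ray is a tangent, and it ends in the interior of an edge. The line of a window bounds two open half-planes. The {\em lit side} is the one from which $\vis(p)$ borders the window, and the other is the {\em dark side}. The dark side contains points outside $P$ arbitrarily close to the base.

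By (G1) and (G2), no two windows share an endpoint, and no three have a common point. The windows of all points of $S$ cut the interior of $P$ into open {\em cells}, on each of which $T(v)$ is constant. We may assume that the chosen view points lie in cells, so it suffices to count the sets seen from cells.

Cutting $P$ along the windows of one point $p$ produces $\vis(p)$ and some further pieces. Such a piece is a {\em pocket} if it is a simple polygon and borders only one window $W$ of $p$. We then call $W$ {\em minor}, denote the closed pocket by $K(W)$, and put $k(W)=|K(W)\cap S|$. All other windows are {\em major}. Let $U(p)$ result from $P$ by removing $K(W)\setminus W$ for all minor windows $W$ of $p$. Clearly $\vis(p)\subseteq U(p)$.

\begin{lemma}\label{pocket-lem}
Let $p\in S$.\\
{\rm (a)} At most $2h$ windows of $p$ are major.\\
{\rm (b)} For each segment $s\subseteq P$, the set $s\cap U(p)$ is connected or empty.\\
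{\rm (c)} Let $W$ be a minor window of $p$, and let $q\in S\setminus\{p\}$ see a point of $W$ other than its base. Then $q\in K(W)$ if and only if $q$ is on the dark side of $W$.
\end{lemma}
\begin{proof}
(a) Let $D_1,D_2,\dots$ be the pieces other than $\vis(p)$, and let $D_i$ border $m_i\ge1$ windows. The Euler characteristic of $P$ is $1-h=1+\sum_i(\chi(D_i)-m_i)$. Hence $h=\sum_i(m_i-\chi(D_i))$. A pocket contributes zero. Any other piece has $m_i\ge2$ or $\chi(D_i)\le0$, and contributes at least $m_i/2$.

(b) A segment can enter or leave a pocket only through its window. If it meets the window twice, the part in between lies on the window.

(c) Let $q$ see $v\in W$. The segment $\overline{vq}$ meets $W$ only in $v$. Near $v$, the pocket is the intersection of $P$ with the closed dark side.
\end{proof}

\begin{definition}
Let $a,b\in S$ be distinct. A window of one of them is {\em special} for $\{a,b\}$ if it is major or if its pocket contains the other point. Otherwise it is {\em regular}. A crossing of a window of $a$ with a window of $b$ is {\em regular} if both windows are regular for $\{a,b\}$, and {\em special} otherwise.
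\end{definition}

Each of $a,b$ has at most $2h+1$ special windows, and at most $2h$ if $a$ sees $b$. Lemma~\ref{pocket-lem} gives the following property, and the one with $a$ and $b$ exchanged.
\begin{itemize}
\item[(R)] If windows $W_a$ of $a$ and $W_b$ of $b$ have a regular crossing $w$, then $b$ is on the lit side of $W_a$. The part of $W_b$ after $w$ lies in $K(W_a)\setminus W_a$, so that $w$ is the last point of $W_b\cap U(a)$.
\end{itemize}

The idea of the proof is to let a view point walk along the boundary of $\vis(a)\cap\vis(b)$, and to record only what it sees {\em between} $a$ and $b$. The walk may cross any number of windows, but by Lemma~\ref{pocket-lem} few of them change the record. In Section~\ref{outer-sec} we count the changes, which settles the cells at the boundary of $P$. In Section~\ref{inner-sec} we show that the same count pays for the remaining cells, up to $O((h+1)^2n^2)$ sets.

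\section{View points on the boundary}\label{outer-sec}

A {\em wall cell} is a cell whose closure meets $\partial P$. This section establishes the following bound, in a stronger form that will be needed later.

\begin{lemma}\label{outer-lem}
The number of sets of size at least two that are seen from wall cells is at most
\[
M:=N(n-2)+\tfrac12hN(n-1)+2(h+1)N .
\]
\end{lemma}

Let $a,b\in S$ be distinct. By general position, $\vis(a)\cap\vis(b)$ is bounded by disjoint simple closed polygonal curves. Their sides lie on edges of $P$ and on windows of $a$ and $b$. The {\em track} $\Gamma_{ab}=\Gamma_{ba}$ is the union of those closed sides that do not lie on windows special for $\{a,b\}$. It consists of paths and cycles. We orient it so that $\vis(a)\cap\vis(b)$ is on its left. Then the following holds.
\begin{itemize}
\item[(T)] For each side of $\Gamma_{ab}$, the points $a$ and $b$ lie strictly to the left of its line, except that the source of a window lies on the line of that window.
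\end{itemize}
This is clear for sides on edges of $P$, and follows from Lemma~\ref{pocket-lem}(c) for sides on windows.

For $v\in\Gamma_{ab}$ not on the line $ab$, let $\angle avb$ be the closed convex cone with apex $v$ spanned by $a$ and $b$. The {\em label} of $v$ on $\Gamma_{ab}$ is $T(v)\cap\angle avb$. We cut $\Gamma_{ab}$ at three kinds of points.
\begin{enumerate}
\item A {\em stop} is an endpoint of $\Gamma_{ab}$, or a point of $\Gamma_{ab}$ on the line $ab$ or on the upward vertical ray from $a$ or $b$.
\item A {\em swap point} is a point $v$ such that some $c\in T(v)\setminus\{a,b\}$ lies on the boundary of $\angle avb$.
\item A {\em shadow point} is a point $v$ on a window whose source lies in the interior of $\angle avb$.
\end{enumerate}
There are finitely many cut points. The open pieces between them are called {\em arcs}. The label is constant on each arc, because it can change only if a visible point crosses the boundary of the cone or a point inside the cone changes its visibility.

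Let $v$ be a swap point of $\Gamma_{ab}$, with $c$ on the ray from $v$ through $a$. We call $(v,\{a,c\},b)$ a {\em swap}. By (G1), $v$ is interior to a side of the track, this side lies on an edge of $P$ or on a window of $b$, and $v$ is a cut point for no other reason. Both $a$ and $c$ see a neighborhood of $v$ in $P$. If $v$ is on a window of $b$, then $c$, like $a$, is on its lit side, so the window is regular for $\{c,b\}$. Hence $\Gamma_{ab}$ and $\Gamma_{cb}$ coincide near $v$, with equal orientation, and four arcs end at the swap.

As a point $u$ passes $v$ on these tracks, the wider of the cones $\angle aub$ and $\angle cub$ changes from one to the other. The two arcs that belong to the wider cone, one on either side of $v$, both have the label $T(v)\cap\angle avb$. We {\em join} these two arcs, and do so at every swap. All other ends of arcs are {\em loose}. A {\em chain} is a maximal sequence of joined arcs. It has a single label and a consistent orientation.

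\begin{claim}\label{cycle-claim}
Every chain has two loose ends.
\end{claim}
\begin{proof}
For $v$ on an arc of $\Gamma_{ab}$, measure the directions of $v-a$ and $v-b$ counterclockwise from the upward vertical, as numbers in $(0,2\pi)$. Their sum is continuous along a chain, also at the joins. By (T) it increases strictly. So no chain is closed.
\end{proof}

It remains to count loose ends.

\begin{claim}\label{stop-claim}
At most $8h+8$ loose ends are at stops of $\Gamma_{ab}$.
\end{claim}
\begin{proof}
At an endpoint of the track, a special window $W$, say of $a$, meets $\partial P$ or a minor window of $b$. This point is an endpoint of the segment $W\cap U(b)$. So the track has at most $8h+4$ endpoints, and at most $8h$ if $a$ sees $b$. Each carries one loose end.

A point of the track on the line $ab$ exists only if $a$ sees $b$. It is not on a window of $a$ or $b$, so it is an endpoint of the maximal segment in $P$ through $a$ and $b$. This gives at most four loose ends, and in either case we have at most $8h+4$ so far.

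Let $s$ be the maximal upward vertical segment in $P$ starting at $a$. At a point of $s\cap\Gamma_{ab}$, the upward ray leaves $P$ or enters a pocket of $b$, by (T). Thus this point is the top of $s\cap U(b)$. It carries two loose ends, and the same holds for the ray from $b$.
\end{proof}

Let $\mu$ be the number of ordered pairs of distinct points of $S$ that see each other. The pockets of one point are disjoint and their points of $S$ are hidden from it, so
\begin{equation}\label{pockets-eq}
\sum_{W\text{ minor}}k(W)\le N-\mu .
\end{equation}

\begin{claim}\label{swap-claim}
There are at most $\mu(n-2)$ swaps.
\end{claim}
\begin{proof}
In a swap $(v,\{a,c\},b)$ the points $a$ and $c$ see each other. The maximal segment $s\subseteq P$ through them meets $\partial P$ or a minor window of $b$ transversally in $v$. So $v$ is one of the two endpoints of $s\cap U(b)$.
\end{proof}

\begin{definition}
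A {\em slot} is a pair $(W,\{a,b\})$, where $W$ is a window and $a,b\in S$ are two points other than its source, such that either $W$ is major and its line separates $a$ from $b$, or $W$ is minor and $K(W)$ contains $a$ or $b$. The {\em point} of the slot is the last point of $W\cap U(a)\cap U(b)$, if this set is not empty. The slot is {\em used} if its point $v$ exists, lies on $\Gamma_{ab}$, and has the source of $W$ in the interior of $\angle avb$.
\end{definition}

A line through one point of $S$ separates at most $(n-1)^2/4$ pairs. By Lemma~\ref{pocket-lem}(a) and~(\ref{pockets-eq}),
\begin{equation}\label{slots-eq}
\#\text{slots}\le\tfrac12hN(n-1)+(N-\mu)(n-2).
\end{equation}

\begin{claim}\label{shadow-claim}
Let $v$ be a shadow point of $\Gamma_{ab}$, caused by a window $W$ of $c$. Then $(W,\{a,b\})$ is a used slot with point $v$.
\end{claim}
\begin{proof}
Suppose that $v$ is the base of $W$. By (G2), both $a$ and $b$ see a neighborhood of $v$, so the track follows both edges at $v$. By (T), $c$ lies strictly on the inner side of the lines of both edges. But no point of a tangent at $v$ does. So $v$ is not the base.

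By (G1), $v$ is then interior to a side of the track, and by (T), $c$ is strictly to the left of this side. Hence the ray from $c$ leaves $P$, or enters a pocket of $a$ or $b$, at $v$. By Lemma~\ref{pocket-lem}(b), $v$ is the last point of $W\cap U(a)\cap U(b)$. As $c$ is interior to $\angle avb$, the line of $W$ separates $a$ from $b$. If $W$ is minor, one of them is in $K(W)$, by Lemma~\ref{pocket-lem}(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{outer-lem}]
Each swap and each shadow point accounts for two loose ends. By Claims~\ref{cycle-claim} to~\ref{shadow-claim}, the number of chains is at most $2(h+1)N+\mu(n-2)+\#\text{used slots}$. With~(\ref{slots-eq}) we get
\begin{equation}\label{budget-eq}
\#\text{chains}+\#\text{unused slots}\le M .
\end{equation}
Since no two windows share an endpoint, a wall cell borders a piece of an edge of $P$. A generic point $v$ of this piece sees the same set $T$ as the cell, and $T$ lies on one side of the line of the edge. If $|T|\ge2$, let $a$ and $b$ be the first and the last point of $T$ in the angular order about $v$. Then $v$ lies on an arc of $\Gamma_{ab}$ with label $T$. So $T$ is the label of a chain.
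\end{proof}

We call a chain {\em short} if it is contained in a single window, and {\em long} otherwise. The chains just found for wall cells are long.

\section{Interior view points}\label{inner-sec}

We now show that~(\ref{budget-eq}) covers nearly all discernible sets at once.

\begin{lemma}\label{inner-lem}
With at most $(4(h+1)^2+1)N$ exceptions, the sets of size at least two that are seen from cells can be assigned injectively to chains and unused slots.
\end{lemma}

Theorem~\ref{upper-theo} follows. Including the $n+1$ sets of size at most one, the number of discernible sets is at most
\begin{align*}
n+1+M+(4(h+1)^2+1)N&=n^3+1+\tfrac12hN(n+3)+4(h+1)^2N\\
&\le\Bigl(1+\frac h2\Bigr)n^3+\bigl(h+4(h+1)^2\bigr)n^2 .
\end{align*}

A cell that is not a wall cell is an {\em inner cell}. It is locally convex at each boundary point, and is therefore a convex polygon whose vertices are crossings. A vertex is a {\em peak} of the cell if it is a regular crossing and the cell lies on the lit side of both windows. The set seen from a cell with peak $w$ is $T(w)$.

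\begin{claim}\label{peak-claim}
At most $4(h+1)^2N$ inner cells have no peak.
\end{claim}
\begin{proof}
For a pair $\{a,b\}$ there are at most $4h^2$ crossings of two major windows. At any other special crossing, a special window of one point meets a minor window of the other. By Lemma~\ref{pocket-lem}(b) this happens at most twice on each special window. So the pair has at most $4h^2+4(2h+1)=4(h+1)^2$ special crossings, and there are at most $2(h+1)^2N$ in total.

Let $C$ be an inner cell without a peak, and direct each of its sides like its window. Suppose that the head of a side $e$ is regular, and let $e'$ be the other side of $C$ at this vertex. By (R), $e$ and hence $C$ are on the lit side of the window of $e'$. If the head of $e'$ were regular as well, the same argument would make it a peak. So $e'$ has a special head, and its tail is the head of $e$. The map $e\mapsto e'$ is therefore injective. Hence at least half of the sides of $C$, and thus at least two, have special heads. Each crossing is the head in four pairs of a cell and one of its sides, and the claim follows.
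\end{proof}

\begin{proof}[Proof of Lemma~\ref{inner-lem}]
If a set $T$ is the label of a long chain, we assign it to such a chain. This takes care of wall cells. The sets seen from inner cells without a peak are exceptions. So let $T=T(w)$ be a remaining set, where the peak $w$ lies on windows $W_a$ of $a$ and $W_b$ of $b$. Let $A$ and $B$ consist of the points of $T$ on the dark side of $W_a$ and of $W_b$, respectively. By (R), neither set contains $a$ or $b$.

\medskip
\noindent{\bf Case 1: There is a point $r\in A\cap B$.}

By Lemma~\ref{pocket-lem}(c), $r\in K(W_a)$, so $(W_a,\{r,b\})$ is a slot. Its point is $w$, by (R). The cone $\angle rwb$ lies in the closed dark side of $W_b$, whereas $a$ is on the lit side. So the slot is unused, and we assign $T$ to it.

\medskip
From now on let $A\cap B=\emptyset$. The set $T\setminus B$ consists of $b$ and the points of $T$ on the lit side of $W_b$, which include $a$. Let $q\in T\setminus B$ maximize the angle of $\angle qwb$. The points of $W_b$ just before $w$ see $T$, and they lie on an arc of $\Gamma_{qb}$ with label $T\setminus B$. Let $\gamma$ be the chain of this arc.

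If $A=\emptyset$, then $q=a$. By (G1), $w$ is not a cut point of $\Gamma_{ab}$, so $\gamma$ continues on $W_a$ and is long. If $A\ne\emptyset$, then $a$ is interior to $\angle qwb$. So $w$ is a shadow point, and $\gamma$ ends there.

\medskip
\noindent{\bf Case 2: One of $A,B$ is empty.}

We name the points so that $B=\emptyset$. Then $\gamma$ has label $T$. Since $T$ has not been assigned yet, $\gamma$ is short, and so it ends at $w$. We assign $T$ to $\gamma$.

\medskip
\noindent{\bf Case 3: $A$ and $B$ are disjoint and not empty.}

We name the points so that $k(W_a)\le k(W_b)$. The chain $\gamma$ ends at $w$. If it is short, we assign $T$ to it. If it is long, $T$ is an exception, which we {\em charge} to $W_b$.

\medskip
The assignment is injective. A long chain receives only its label. An unused slot receives only the set seen from its point. A short chain receives only the set seen from its last point in the direction of its window. By Claim~\ref{charge-claim} below and~(\ref{pockets-eq}), Case~3 produces at most $N$ exceptions. Together with Claim~\ref{peak-claim}, this proves the lemma.
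\end{proof}

\begin{claim}\label{charge-claim}
At most $k(W_b)$ sets are charged to a window $W_b$.
\end{claim}
\begin{proof}
Let $T$ be charged to $W_b$, with $w,W_a,\gamma$ as in Case~3, and let $r\in A$. Both $a$ and $r$ belong to the label of $\gamma$ and lie on the lit side of $W_b$.

First we show that $\gamma$ contains all of $W_b$ between its base and $w$. Follow $\gamma$ from $w$ towards the base. At a join the chain stays on $W_b$, and $b$ remains one of the two points defining the track. So it could leave $W_b$ before the base only at a corner $u$ of some track $\Gamma_{qb}$. Such a corner is a regular crossing with a window of $q$. By (R), the points of $W_b$ after $u$ do not see $q$; but we have just come from there on $\Gamma_{qb}$. Nor can $\gamma$ end before the base, since it is long.

Now let $w'$ be a regular crossing on $W_b$ before $w$, with a window $W'$ of a point $a'$. We show that
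\begin{equation}\label{nest-eq}
a'\in K(W_a).
\end{equation}
The chain passes straight through $w'$, on some track $\Gamma_{qb}$. So $a'\ne q$, and $w'$ is not a shadow point. With (G1) it follows that $a'\notin\angle qw'b$. Both $a'$ and $q$ are on the lit side of $W_b$. Hence the cone, except for its apex, lies on the same side of $W'$ as $b$, which is the lit side. The points $a$ and $r$ lie in this cone and see $w'$. By Lemma~\ref{pocket-lem}(c) they are outside $K(W')$, while $w\in K(W')\setminus W'$ by (R).

Thus $\overline{wa}$ and $\overline{wr}$ cross $W'$, in points $x$ and $y$. The boundary of the triangle $wxy$ lies in the simple polygon $K(W')$, so the triangle lies in $P$. Its side $\overline{wx}$ is on the line of $W_a$, and $y$ is on the dark side of $W_a$. The base $z$ of $W_a$ lies on $\overline{wa}$. It cannot be interior to $\overline{wx}$, because the triangle would then contain points outside $P$. Also $z\ne x$, as $W'$ contains no vertex but its own base. Therefore $x$ is an interior point of $W_a$.

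The point $x$ is on the lit side of $W_b$, so it lies between $w'$ and $a'$. The point $w'$ lies between $b$ and $w$, so it is on the lit side of $W_a$. Hence $a'$ is on the dark side of $W_a$. As $a'$ sees $x$, Lemma~\ref{pocket-lem}(c) gives~(\ref{nest-eq}).

Finally, let $w_1,\dots,w_j$ be the peaks of the sets charged to $W_b$, in their order on $W_b$, and let $a_1,\dots,a_j$ be the sources of the windows crossing there. By (R), these sources are distinct, and $a_1,\dots,a_{j-1}$ do not see $w_j$. Apply the above to $w=w_j$. The pocket $K(W_a)$ contains $a_1,\dots,a_{j-1}$, and also $r$, which does see $w_j$. So $j\le k(W_a)\le k(W_b)$.
\end{proof}

This completes the proof of Theorem~\ref{upper-theo}.

\section{Polygons with many discernible subsets}\label{lower-sec}

We give three constructions, and then derive Theorems~\ref{tight-theo} and~\ref{vc-theo}. The first two share the following step.

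Let $S$ and $h$ disjoint convex polygonal holes lie in the interior of a compact convex set $Q$. Let $v\in\partial Q$ be such that no segment from $v$ to $S$ touches a hole without entering it. Take a convex cone with apex $v$ whose boundary avoids $S$. The set of those points of $S$ in the cone that no hole hides from $v$ is called a {\em slice}, provided it is not empty.

\begin{lemma}\label{slice-lem}
There is a polygon with $h$ holes in which all slices are discernible.
\end{lemma}
\begin{proof}
Choose a cone for each slice. Small translations of the cones do not change the slices. So we may assume that the apices are distinct points on a strictly convex curve close to $\partial Q$. Inscribe in this curve a convex polygon that has the apices among its vertices, and $S$ and the holes in its interior. At each apex cut off a tiny triangle, and put back the part of it that lies in the cone. The apex now sees exactly its slice.
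\end{proof}

\begin{lemma}\label{sharp-lem}
For fixed $h\ge0$ we have $\pi_h(n)\ge(1+h/2-o(1))n^3$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Constants in $O(\cdot)$ will not depend on $\delta$, and $n$ is large in terms of all other choices. Let $\Sigma$ and $\Omega$ be the circles of radius 1 and 2 about the origin $o$, and let $Q$ be the disk bounded by $\Omega$. The holes are squares centered at $h$ distinct points of the $x$-axis within distance $\delta/2$ of $o$. We make them so small that the following holds.
\begin{enumerate}
\item They are disjoint and lie within distance $\delta$ of $o$.
\item From each $v\in\Omega$ they hide a part of $\Sigma$ of total length less than $\delta/2$.
\item From each $c\in\Sigma$ at distance at least $\delta$ from the $x$-axis they hide $h$ disjoint closed arcs of $\Omega$.
\end{enumerate}
By compactness, the arcs in 3.\ and the gaps between them have lengths bounded below by a positive constant.

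Let $S$ be the vertex set of a regular $n$-gon on $\Sigma$, and let $v$ travel once around $\Omega$. An {\em event} occurs when $v$ is collinear with two points of $S$, or when a segment from $v$ to $S$ touches a hole without entering it. After a slight perturbation of $S$ along $\Sigma$, no two events coincide. Between events, the points not hidden from $v$ are linearly ordered by direction. Every {\em block} of consecutive points in this order is a slice.

A line is {\em good} if its distance from $o$ is in $[2\delta,1-\delta]$. Good lines miss the holes. A cone of angle $O(\delta)$ with apex $v$ contains $O(\sqrt\delta\,n)$ points of $S$. Hence the line $vr$ is good for all but $O(\sqrt\delta\,n)$ points $r\in S$. We count certain blocks that exist immediately after two types of events.

{\bf Type 1:} $v$ crosses a good line through $p,q\in S$. Each such line is crossed twice, so there are $(1-O(\sqrt\delta))n^2$ of these events. Let $r\in S$ be such that $vr$ is good and makes an angle of at least $\delta$ with $pq$. We count the block that extends from $r$ to whichever of $p,q$ comes first, starting from $r$. This gives $(1-O(\sqrt\delta))n$ blocks per event.

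{\bf Type 2:} a point $c\in S$ at distance at least $\delta$ from the $x$-axis appears or disappears. There are $2h(1-O(\delta))n$ of these events. We count the blocks whose two extreme points lie on good lines through $v$, on opposite sides of the line $vo$. This gives $(1-O(\sqrt\delta))n^2/4$ blocks per event.

Altogether we have counted $(1-O(\sqrt\delta))(1+h/2)n^3$ blocks. Those counted at one event are distinct. As $\delta$ is arbitrary, it remains to show that no set $T$ is counted at two events.

If $T$ is counted at $v$, it spans a cone at $v$ of angle at least $\delta$ that is bounded by good lines. The two arcs of $\Sigma$ outside the cone and the two arcs inside have length at least $\delta$ each. The hidden part of $\Sigma$ is shorter than $\delta/2$, and along $\Sigma$ it keeps a distance of at least $\delta/2$ from the ends of these arcs. So the two longest gaps of $T$ on $\Sigma$ agree, up to $O(1/n)$, with the two arcs outside the cone. These arcs determine the bounding lines, which meet in $v$. Thus $T$ determines $v$ up to an error that tends to zero, uniformly in $T$, as $n\to\infty$.

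Suppose that $T$ is counted at $v_1$ and at $v_2$. We may then assume that $v$ travels from $v_1$ to $v_2$ along an open arc $I$ of length $o(1)$. At the beginning of $I$, the set $T$ is a block.

Let the event at $v_2$ be of Type~1, with $p,r\in T$ and $q\notin T$. Throughout $I$, the point $q$ is visible and lies between $p$ and $r$ in the angular order. This contradicts $T$ being a block.

Let the event at $v_2$ be of Type~2. Throughout $I$, the point $c$ lies between the two points of $T$ that are extreme at $v_2$. By 3., its visibility is constant on $I$. So $c\in T$ if and only if $c$ is visible on $I$. But also $c\in T$ if and only if $c$ is visible just after $v_2$, a contradiction.
\end{proof}

The other two constructions use {\em screens}. Let $J\subset\mathbb R$ be a union of disjoint closed intervals. A screen for $J$ on a horizontal line consists of thin rectangular holes, one along each interval of $\frac12J$. Suppose that this line lies halfway between a view point with abscissa $t$ and a point with abscissa $j$. Then the screen blocks the view if and only if $t+j\in J$. This is valid for any finite number of such pairs if no $t+j$ is an endpoint of $J$ and the holes are thin enough.

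\begin{lemma}\label{few-lem}
For $h,m\ge1$ we have $\pi_h(4m)\ge\min\{h,m\}\,m^3$.
\end{lemma}
\begin{proof}
Put the points at $(j,1)$ for $1\le j\le4m$, a screen on the $x$-axis, and the view points on the line $y=-1$, which carries the bottom side of a large rectangle $Q$. For $1\le k\le\min\{h,m\}$, let $J$ have an interval with non-integer endpoints that contains exactly $k$ integers. Keep these intervals more than $4m$ apart. For each $k$ and each $i$ with $m\le i<2m$, there is an integer $t$ such that exactly the points $i+1,\dots,i+k$ are hidden from $(t,-1)$. So $\{j_1,\dots,j_2\}\setminus\{i+1,\dots,i+k\}$ is a slice whenever $1\le j_1\le m$ and $3m<j_2\le4m$. All these sets are distinct.
\end{proof}

\begin{lemma}\label{many-lem}
Let $m\ge4$.\\
{\rm (a)} If $1\le k\le\lceil2^{m-1}/m\rceil$ and $h\ge4k+2m$, then $\pi_h(2m)\ge k^2m^2$.\\
{\rm (b)} If $h\ge14\cdot2^m/m$, then $d_h\ge2m$.
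\end{lemma}
\begin{proof}
A {\em necklace} is a class of words in $\{0,1\}^m$ under cyclic rotation. Two necklaces are adjacent if they contain words that differ in one position. Take a connected set of $k$ necklaces, and let $X$ be the set of all their words. We show that
\begin{equation}\label{necklace-eq}
\pi_{4k+2m}(2m)\ge|X|^2 .
\end{equation}

A tour around a spanning tree lifts to a sequence of words $x_0,\dots,x_L$ with $L\le2k$ that meets all $k$ necklaces, and in which consecutive words differ in one position. Define
\[
f(j+s)=x_i(j\bmod m)\quad\text{for } j=0,\dots,2m-1,\ \ 0\le i\le L,\ \ \tfrac i{L+1}\le s<\tfrac{i+1}{L+1},
\]
and $f=0$ outside $[0,2m)$. This function jumps at $2L$ non-integers and at no more than $2m+1$ integers. So the closure $J$ of $f^{-1}(1)$ consists of at most $L+m$ intervals. Each $x\in X$ is a rotation of some $x_i$. Hence $x=(f(t_x+1),\dots,f(t_x+m))$ for a number $t_x$ such that no $t_x+j$ is a jump.

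For a large $D$, put $m$ points at $(j,D)$, $1\le j\le m$, and a screen for $J$ at height $D/2$. Add the mirror image of these points and holes in the line $y=x$, and enclose everything in a large square. Use the view points $(t_x,t_{x'})$ for $x,x'\in X$. The segment from $(t_x,t_{x'})$ to $(j,D)$ misses the second screen. It reaches height $D/2$ at an abscissa that tends to $(t_x+j)/2$ as $D\to\infty$. So for large $D$ and thin holes, $x$ tells which points of the first group are hidden, and $x'$ does the same for the second group. This proves~(\ref{necklace-eq}).

Fewer than $2^{m/2+1}\le2^{m-1}$ words are fixed by a nontrivial rotation. So at least $2^{m-1}/m$ necklaces are {\em full}, that is, consist of $m$ words. The full necklaces form a connected set. Indeed, take a word of a full necklace with at least two ones, and erase a one next to a longest cyclic run of zeros. The new word has a unique longest run of zeros, so its necklace is full. Repeating this leads to the necklace with a single one. Hence there is a connected set of $k$ full necklaces, and (a) follows.

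For (b) we use all necklaces. As $m^2\le2^m$, their number is $k\le2^m/m+2^{m/2+1}\le3\cdot2^m/m$, and $4k+2m\le14\cdot2^m/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight-theo}]
The upper bounds follow from Theorem~\ref{upper-theo} and $\pi_h(n)\le2^n$. Lemma~\ref{sharp-lem} completes (i). For the lower bound in (ii) we may assume that $n$ exceeds a suitable constant, and we use that $\pi_h(n)$ is monotone in $n$ and $h$. For $h=0$ apply (i). For $1\le h\le2n$ the term $(h+1)n^3$ dominates up to a constant factor, and Lemma~\ref{few-lem} applies with $m=\lfloor n/4\rfloor$. For $h>2n$ the term $h^2n^2$ dominates. Here Lemma~\ref{many-lem}(a), with $m=\lfloor n/2\rfloor$ and $k=\min\{\lfloor h/8\rfloor,\lceil2^{m-1}/m\rceil\}$, gives a constant fraction of $\min\{h^2n^2,2^n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vc-theo}]
We may assume that $h$ is large. For $n=d_h$, Theorem~\ref{upper-theo} gives $2^n=O(h^2n^3)$, so $n=O(\log h)$. Substituting this into Theorem~\ref{upper-theo} yields $2^n=O(h^2\log^2h)$, which is the upper bound. For the lower bound let $m=\lfloor\log_2(h\log_2h)\rfloor-4$. Then $m\ge\log_2h$ and $2^m\le(h\log_2h)/16$. So $14\cdot2^m/m\le h$, and Lemma~\ref{many-lem}(b) gives $d_h\ge2m$.
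\end{proof}

\section{Conclusions}

Visibility regions in a simple polygon have VC-dimension six, yet $n$ points have asymptotically at most $n^3$ discernible subsets, one for each ordered triple. Each of a fixed number of holes adds $n^3/2$, and both coefficients are exact. We have not determined the second-order term of $\pi_0(n)$, nor the additive constant in Theorem~\ref{vc-theo}. For small $n$ our count is wasteful, because many chains carry the same label. It would be interesting to know whether a finer count of chains for $n=7$ leads to the computer-free proof of $d_0=6$ that Aiger and Har-Peled ask for.

\end{document}
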